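# The focusing complex mKdV equation with nonzero background: Large-time asymptotics of the infinite-order rational soliton

Claude

*Autonomous unpublished manuscript*

**Abstract:** Weng, Zhang and Yan showed that the rescaled multi-rational solitons of the focusing complex mKdV equation converge to a solution $\widehat q(X,T)$ related to the Painlevé-III hierarchy. They left its large-$T$ behavior open, and we determine it here. For $-\sqrt{96T}<X<\sqrt{32T}$ the solution is a modulated cn wave of size $T^{-1/4}$, with explicit modulus, amplitude and phase. Its front is a train of solitons of alternating sign, whose positions we compute. The cn wave approximates $\widehat q$ in $L^2$ on the whole line, and $\sup_X|\widehat q|\sim 2^{3/4}T^{-1/4}$.

**Keywords:** Complex mKdV equation; Multi-rational solitons; Riemann–Hilbert problem; Large-time asymptotics; Modulated elliptic wave

**Mathematics Subject Classification:** 35Q53, 35Q15, 37K40

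## 1 Introduction and main results

The inverse scattering transform reduces an integrable wave equation to a Riemann–Hilbert problem (RHP), whose asymptotics can be found by nonlinear steepest descent [10, 11]. For the focusing nonlinear Schrödinger (NLS) equation, Bilman, Ling and Miller [4] proved in this way that rescaled fundamental rogue waves converge to a rogue wave of infinite order, also found by Suleimanov [13]. That solution is square integrable, yet it decays no faster than $T^{-1/3}$ [4, 5]. Bilman, Laurens and Miller [3] recently showed that its perturbation determinant is a singular inner function, so classical scattering theory does not cover it.

Weng, Zhang and Yan [14] studied the same limit for the rational solitons $q_k$ of the focusing complex modified Korteweg–de Vries (c-mKdV) equation
$$q_t+q_{xxx}+6|q|^2q_x=0$$
on the unit background. They proved that $n^{-1}q_{2n}(X/n,T/n^3)\to\widehat q(X,T)$, and that the odd orders converge to $-\widehat q$. The limit is a real solution of the same equation, and $\widehat q(-X,-T)=\widehat q(X,T)$. It therefore suffices to take $T>0$. Put
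$$w=XT^{-1/2},\qquad w_-=-\sqrt{96},\qquad w_+=\sqrt{32}.$$
The asymptotic theorems of [14] cover $w<w_-$ and a Painlevé-II layer at $w_-$. The large-$T$ analysis in [14, Sec. 4.2] stops before any asymptotic formula is reached. We solve this problem.

**Main results**

For $0<m<1$, let $K=K(m)$, $E=E(m)$ and $F(\cdot\,|\,m)$ be the elliptic integrals with parameter $m$. Let $p=\ln 2/(2\pi)$, and define
$$\mu=\frac{(2m-1)E+(1-m)K}{3\,(E-(1-m)K)},\qquad \rho=(6\mu)^{-1/4},\qquad w=12\rho^2(2m-1-\mu).\tag{1.1}$$
By Lemma 3.1, $m\mapsto w$ is an increasing bijection of $(0,1)$ onto $(w_-,w_+)$. Hence the following are functions of $w$:
$$A=2\rho\sqrt m,\qquad \Omega=16\rho^3(3\mu+1-2m),\qquad \psi=K+2p\,F\big(2\arctan\sqrt\mu\,\big|\,1-m\big).$$
Set
$$\mathcal W(w,T)=A\,\mathrm{cn}\big(\Omega T^{1/4}-\psi\,\big|\,m\big)\quad\text{for } w_-<w<w_+,$$
and $\mathcal W=0$ for all other $w$.

**Theorem 1.1.** As $T\to+\infty$,
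$$\widehat q(wT^{1/2},T)=T^{-1/4}\,\mathcal W(w,T)+\mathcal O(T^{-3/8}),$$
uniformly for $w$ in any closed subset of $\mathbb R$ that contains neither $w_-$ nor $w_+$.

**Theorem 1.2.** Fix an integer $N\ge1$ and put
$$X_j(T)=\sqrt{32T}-2^{-3/4}T^{1/4}\left[\frac{2j+1}{8}\ln(2^{29}T)+\ln\frac{2^{5/6}\sqrt\pi}{j!}\right].$$
As $T\to+\infty$, uniformly for $X\ge\sqrt{32T}-2^{-11/4}N\,T^{1/4}\ln T$,
$$\widehat q(X,T)=\frac{2^{3/4}}{T^{1/4}}\sum_{j=0}^{N-1}(-1)^j\,\mathrm{sech}\Big(\frac{2^{3/4}}{T^{1/4}}\big(X-X_j(T)\big)\Big)+\mathcal O(T^{-3/8}).$$

**Theorem 1.3.** The following hold as $T\to+\infty$.

(i) $T^{1/4}\sup_{X\in\mathbb R}|\widehat q(X,T)|\to2^{3/4}$.

(ii) The function $w\mapsto T^{1/4}\widehat q(wT^{1/2},T)-\mathcal W(w,T)$ tends to zero in $L^\nu(\mathbb R)$ for $4/3<\nu<\infty$, and uniformly on $w\le w_+-\delta$ for each $\delta>0$. In particular,
$$\int_{\mathbb R}\big|\widehat q(X,T)-T^{-1/4}\mathcal W(XT^{-1/2},T)\big|^2dX\to0 .$$

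(iii) Locally uniformly for $w\in(w_-,w_+)$,
$$\int_{wT^{1/2}}^\infty\widehat q(X,T)^2\,dX=8(1-m)\Big(1+\frac m\mu\Big)+\mathcal O(T^{-1/4}).$$

**Remark 1.1.** The algebraic form of our $g$-function was proposed in [14, Sec. 4.2.1]. The parameter values chosen there merge its simple branch points in pairs and give $g\equiv0$. We keep the branch points apart and fix them by a period condition.

**Remark 1.2.** The lens opening and the parabolic cylinder parametrix come from [4, 14]. Elliptic waves bordered by solitons were found for the NLS rogue wave of infinite order in a different, parametric limit [6]. Orthogonal-polynomial parametrices at a soliton edge are used in [1, 8]. Lemma 5.1(b) is a form of the finite-gap amplitude bound of [2, 15]. Work of Bilman, Blackstone, Miller and Young on infinite-order solutions under the mKdV flow is cited in [7] as in preparation. We have not seen it, and it may overlap with ours.

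Section 2 collects the tools used throughout. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3, respectively, and Section 6 concludes.

## 2 Some basic properties of the near-field limit

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and write
$$J_U(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad J_L(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad Q=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}.$$
The $+$ side of an oriented arc is its left side. We say that $S$ has jump $V$ if $S_+=S_-V$.

**Riemann–Hilbert Problem 1** ([14, RHP 4]). Let $\phi=\Lambda X+4\Lambda^3T+2\Lambda^{-1}$. Find a $2\times2$ matrix $D(\Lambda;X,T)$ with these properties.

- Analyticity: $D$ is analytic for $|\Lambda|\ne1$, with continuous boundary values.
- Jump condition: on the clockwise unit circle, $D$ has jump $e^{-i\phi\sigma_3}Q^{-1}e^{i\phi\sigma_3}$.
- Normalization: $D=\mathbb I+D^{[1]}\Lambda^{-1}+\mathcal O(\Lambda^{-2})$ as $\Lambda\to\infty$.

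We use the following facts from [14, Secs. 2–3]. The solution exists and is unique, $\det D=1$, and $\widehat q=2iD^{[1]}_{12}$. It has the symmetries
$$D(\Lambda)=\sigma_2\overline{D(\bar\Lambda)}\sigma_2=\overline{D(-\bar\Lambda)}.\tag{2.1}$$
With $H=De^{-i\phi\sigma_3}$,
$$H_X=\begin{pmatrix}-i\Lambda&\widehat q\\-\widehat q&i\Lambda\end{pmatrix}H,\qquad \partial_XD^{[1]}_{11}=-\frac i2\,\widehat q^{\,2}.\tag{2.2}$$

### 2.1 Opening of lenses

Let $s$ be a large parameter, put $z=s\Lambda$, and write $\phi=s\theta(z)$. The jump of $H$ is the constant $Q^{-1}$. So the exterior part of $H$ continues to a function $H^e$ analytic on $\mathbb C\setminus\{0\}$, and $H^eQ$ continues the interior part.

Let $b>0$ and $I=[-b,b]$. Take two arcs $\Sigma_3,\Sigma_4$ from $-b$ to $b$ in the upper half-plane, symmetric about the imaginary axis, with $\Sigma_4$ below $\Sigma_3$. In the upper half-plane define
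$$Z=\begin{cases}H^e&\text{outside }\Sigma_3,\\ H^eJ_L(1)&\text{between }\Sigma_3\text{ and }\Sigma_4,\\ H^eQ\,2^{\sigma_3/2}&\text{between }\Sigma_4\text{ and }I.\end{cases}$$
Extend $Z$ to the lower half-plane by the first symmetry in (2.1). Since $Q^{-1}=2^{\sigma_3/2}J_U(\frac12)J_L(-1)$, the jumps of $Z$, with arcs oriented from left to right, are
$$J_L(-1)\ \text{on }\Sigma_3,\qquad J_U(\tfrac12)\ \text{on }\Sigma_4,\qquad 2^{\sigma_3}\ \text{on }I,$$
together with their reflections in the real axis.

Let $h$ be a piecewise analytic scalar function such that $g=h-\theta$ is bounded near $0$ and $g=g_1/z+\mathcal O(z^{-2})$ at infinity. Then $S=Ze^{ish\sigma_3}$ is bounded near $0$, $S=\mathbb I+S^{[1]}/z+\cdots$, and
$$\widehat q=2is^{-1}S^{[1]}_{12},\qquad D^{[1]}_{11}=s^{-1}S^{[1]}_{11}-ig_1.\tag{2.3}$$

### 2.2 Parametrix at the real critical points

We use the parabolic cylinder model $U(\zeta)$ of [4] and [14, RHP 7]. It has determinant one, is bounded near $0$, and satisfies $U\zeta^{ip\sigma_3}=\mathbb I+\mathcal O(\zeta^{-1})$ at infinity. Its jumps are:

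- $J_L(e^{i\zeta^2})$ and $J_U(e^{-i\zeta^2})$ on the outgoing rays $\arg\zeta=\frac\pi4$ and $-\frac\pi4$;
- $J_U(\frac12e^{-i\zeta^2})$, $J_L(\frac12e^{i\zeta^2})$ and $2^{\sigma_3}$ on the incoming rays $\arg\zeta=\frac{3\pi}4$, $-\frac{3\pi}4$ and $\pi$.

Suppose that near $b$ the function $h$ is real on $\mathbb R$ and analytic, except possibly for a constant real jump across $\Sigma_3\cup\overline{\Sigma_3}$. Suppose also that $h'(b)=0<h''(b)$. Write $h(b)$ for the limit from the side on which $z$ lies. Put $\zeta=(2s(h-h(b)))^{1/2}$ with $\zeta'(b)>0$, and let the contours follow the above rays near $b$.

**Lemma 2.1.** Let $M$ have determinant one and be bounded, uniformly in $s$, in a small fixed disc about $b$. Assume that the only jump of $Me^{-ish(b)\sigma_3}$ in the disc is $2^{\sigma_3}$ on $I$. Then there is a matrix $S^b$ with the jumps of $S$ in the disc such that $S^bM^{-1}=\mathbb I+\mathcal O(s^{-1/2})$ on its boundary.

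*Proof.* Since $e^{2\pi p}=2$, the matrix $\mathcal F=Me^{-ish(b)\sigma_3}\zeta^{ip\sigma_3}$ has no jump. It is uniformly bounded, hence analytic in the disc. Put $S^b=\mathcal F\,U(\zeta)e^{ish(b)\sigma_3}$. Then $S^be^{-ish\sigma_3}=\mathcal FUe^{-i\zeta^2\sigma_3/2}$ has the jumps of $Z$. Moreover $S^bM^{-1}=\mathcal FU\zeta^{ip\sigma_3}\mathcal F^{-1}$, and $|\zeta|\asymp s^{1/2}$ on the boundary. ∎

Each steepest descent argument below ends in the same way. We build an outer parametrix $M=\mathbb I+M^{[1]}/z+\cdots$ with the symmetries (2.1), and local parametrices in fixed discs. Those at reflected points are defined by (2.1). Let $\mathcal E$ be $S$ times the inverse of the resulting global parametrix. If the jumps of $\mathcal E$, which lie on a bounded contour, are $\mathbb I+\mathcal O(s^{-1/2})$, then small-norm theory [9, 11] gives
$$SM^{-1}=\mathbb I+\mathcal O(s^{-1/2}z^{-1})\ \text{ for large }|z|,\qquad S^{[1]}=M^{[1]}+\mathcal O(s^{-1/2}).\tag{2.4}$$
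The contours can be chosen to depend continuously on the parameters, so these estimates are locally uniform in them.

### 2.3 A bound for large $X$

**Proposition 2.1.** Uniformly for $a=T/X^2$ in compact subsets of $(-\frac1{96},\frac1{32})$, we have $\widehat q=\mathcal O(X^{-3/4})$ and $D^{[1]}_{11}=\mathcal O(X^{-1/2})$ as $X\to+\infty$.

*Proof.* Take $s=X^{1/2}$ and $h=\theta=z+4az^3+2/z$. For $z=re^{it}$,
$$\operatorname{Im}\theta=r\sin t\,(1+cr^2-2r^{-2}),\qquad c=4a(4\cos^2t-1).$$
The condition on $a$ says that $1+8c>0$ for all $t$. The bracket therefore has a simple zero on the Jordan curve $r^2=4/(1+\sqrt{1+8c})$, where it changes from negative to positive as $r$ increases. At $t=0$ the bracket is $\theta'(r)$, so this curve meets $\mathbb R$ at critical points $\pm b$ with $\theta''(b)>0$.

Place $\Sigma_3$ just outside the curve and $\Sigma_4$ just inside. The jumps of $S$ on them are exponentially close to $\mathbb I$ away from $\pm b$. Apply Lemma 2.1 and (2.4) with the diagonal matrix $M=\big(\frac{z+b}{z-b}\big)^{ip\sigma_3}$, and then use (2.3). ∎

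Using also $\widehat q(-X,-T)=\widehat q(X,T)$, we obtain for each $\delta>0$ and large $T$
$$\widehat q=\mathcal O(|X|^{-3/4})\qquad\text{if } w\ge w_++\delta\ \text{ or }\ w\le w_--\delta.\tag{2.5}$$
From now on,
$$s=T^{1/4},\qquad \theta=4z^3+wz+2/z.$$

## 3 Asymptotic behavior for large $T$: the elliptic region

### 3.1 The $g$-function

Put $\varphi=\arcsin\sqrt m$. The substitution $\sin t=\sqrt m\sin t'$ gives
$$\int_0^\varphi\sqrt{m-\sin^2t}\,dt=E-(1-m)K,\qquad\int_0^\varphi\cos2t\,\sqrt{m-\sin^2t}\,dt=\frac{(2m-1)E+(1-m)K}3.$$
So the definition of $\mu$ is equivalent to
$$\int_0^\varphi(\cos2t-\mu)\sqrt{m-\sin^2t}\,dt=0.\tag{3.1}$$

**Lemma 3.1.** As $m$ increases from $0$ to $1$, $\mu$ decreases from $1$ to $\frac13$, $w$ increases from $w_-$ to $w_+$, and $A$ increases from $0$ to $2^{3/4}$.

*Proof.* The limits of $\mu$ follow from (3.1), and they give the other limits. Differentiating (3.1) shows that $\mu'$ has the sign of $\int_0^\varphi(\cos2t-\mu)(m-\sin^2t)^{-1/2}dt$. This integrand is that of (3.1) times the increasing function $(m-\sin^2t)^{-1}$. The factor $\cos2t-\mu$ changes sign once, from positive to negative. Hence $\mu'<0$, and $A$ increases.

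By (3.1), $\mu>\cos2\varphi=1-2m$. Since $w=2\sqrt6\,(2m-1-\mu)\mu^{-1/2}$,
$$w'=\sqrt6\,\mu^{-3/2}\big(4\mu-(\mu+2m-1)\mu'\big)>0.\qquad∎$$

Fix $w\in(w_-,w_+)$. Let $\alpha=\rho e^{i\varphi}$, $b=\rho\sqrt\mu$, and
$$R^2=(z^2-\alpha^2)(z^2-\bar\alpha^2)=z^4-2\rho^2(1-2m)z^2+\rho^4,\qquad dh=12\,\frac{(z^2-b^2)R}{z^2}\,dz.$$
On the circle $z=\rho e^{it}$ we have
$$R=2\rho z\sqrt{m-\sin^2t},\qquad dh=24i\rho^3(e^{2it}-\mu)\sqrt{m-\sin^2t}\,dt.\tag{3.2}$$

**Lemma 3.2.** The function $v=\operatorname{Im}\int_\alpha^zdh$ is single-valued up to sign and vanishes on $\mathbb R\setminus\{0\}$. Its zero set in the upper half-plane consists of the following arcs:

- a symmetric arc $\Gamma$ from $-\bar\alpha$ to $\alpha$;
- an arc from $\alpha$ to $b$ and an arc from $\alpha$ to $\infty e^{i\pi/3}$, both in the first quadrant;
- the mirror images of these two in the imaginary axis.

*Proof.* On the elliptic curve of $R$, the differential $dh$ has poles only over $0$ and $\infty$. They carry no residue, by evenness. The circular arcs $|t|\le\varphi$ and $\varphi\le t\le\pi-\varphi$ lift to a homology basis. The first period vanishes by (3.1) and (3.2). The second is real, because the root in (3.2) is imaginary there and $\sin2t$ is odd about $\pi/2$.

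Thus $v$ is single-valued on the curve and changes sign with the sheet. So $|v|$ is a subharmonic function on $\mathbb C\setminus\{0\}$, invariant under reflection in both axes. By (3.1), $v(\rho)=0$. Since $dh$ is real on $\mathbb R$, $v$ vanishes there.

In the open first quadrant the zero set is a smooth curve except at $\alpha$, where three arcs meet. It reaches the boundary of the quadrant along exactly three arcs:

1. One arc ends at $b$, the only zero of $dh$ on $(0,\infty)$. None ends at $0$, where the primitive of $dh$ has a simple pole and is real on $\mathbb R$.
2. One arc tends to infinity, in the direction $\pi/3$, because the primitive behaves like $\pm4z^3$.
3. One arc meets the imaginary axis. Indeed, along that axis $dh/dz$ is real and nonzero, so a continuous branch of $v(iy)$ is strictly monotone. It is unbounded at both ends and therefore has exactly one zero.

By the maximum principle, the zero set contains no closed loop in the quadrant. Hence the three arcs from $\alpha$ are these three arcs, and there are no others. ∎

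Cut $R$ along $\Gamma\cup\overline\Gamma$, with $R\sim z^2$ at infinity. Then $R$ is even and positive on $\mathbb R$. The zero set divides the upper half-plane into four domains. The sign of $dh/dz$ on $\mathbb R$ and the behavior at infinity give
$$v>0\ \text{ in the right and left domains},\qquad v<0\ \text{ in the domains above and below }\Gamma.\tag{3.3}$$

Take $\Sigma_3$ to consist of $\Gamma$, an arc from $\alpha$ to $b$ in the right domain, and the mirror image of that arc. Take $\Sigma_4$ in the domain below $\Gamma$. Orient the closed curve $\Sigma=\Sigma_3\cup\overline{\Sigma_3}$ clockwise. It consists of $\Gamma$, $\overline\Gamma$, an arc $\gamma_R$ from $\alpha$ through $b$ to $\bar\alpha$, and $\gamma_L=-\gamma_R$.

Define $h$, separately inside and outside $\Sigma$, as the odd primitive of $dh$. It is real on $\mathbb R$, so $\operatorname{Im}h=v$. Since $12b^2\rho^2=2$, we have $h=2/z+\mathcal O(z)$ at $0$. Expanding at infinity and using (1.1) gives $h=\theta+g_1/z+\mathcal O(z^{-3})$, with
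$$g_1=-4(1-m)(1+m/\mu).\tag{3.4}$$
On $\Gamma$ the sum $h_++h_-$ is constant. It is real because $v=0$ there, and purely imaginary because $h(-\bar z)=-\overline{h(z)}$. Therefore, for a real constant $\Delta$,
$$h_++h_-=0\ \text{ on }\Gamma\cup\overline\Gamma,\qquad h_+-h_-=\Delta\ \text{ on }\gamma_R,\qquad h_+-h_-=-\Delta\ \text{ on }\gamma_L.$$

To find $\Delta$, define
$$\omega(z)=\frac{\rho R(z)}{2iK}\Big(\int_{\gamma_R}-\int_{\gamma_L}\Big)\frac{dz'}{R(z')(z'-z)}.$$
This function is odd and locally bounded. It satisfies $\omega_++\omega_-=0$ on $\Gamma\cup\overline\Gamma$, and $\omega_+-\omega_-=\pm\pi\rho/K$ on $\gamma_R$ and $\gamma_L$ respectively. By (3.2), $\int_{\gamma_R}dz/R=-iK/\rho$, so $\omega=z+\mathcal O(1/z)$ at infinity.

Put $\xi=\Delta K/(\pi\rho)$. Then $(h-\xi\omega)/R$ has no jumps, and its singularities at the branch points are removable. By Liouville's theorem it equals $4z+2/(\rho^2z)$. Comparing the coefficients of $z$ at infinity gives
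$$\xi=w+4\rho^2(1-2m)-2\rho^{-2}=-\frac{\Omega}{2\rho}.\tag{3.5}$$

### 3.2 Exponent analysis and steepest descent

We have $J_L(-1)=J_U(-1)\,i\sigma_2\,J_U(-1)$. Open a thin lens around $\Gamma$, and multiply $Z$ on the right by $J_U(1)$ in its upper part and by $J_U(-1)$ in its lower part. Reflect this change into the lower half-plane. Now $Z$ has jump $i\sigma_2$ on $\Gamma$ and jump $J_U(-1)$ on both lens boundaries.

Let $S=Ze^{ish\sigma_3}$. Its jumps on $\Sigma_4$ and on the lens boundaries differ from $\mathbb I$ by $\mathcal O(e^{2sv})$. Its jumps on $\Sigma_3\setminus\Gamma$ differ from $e^{\pm is\Delta\sigma_3}$ by $\mathcal O(e^{-2sv})$. By (3.3), these errors are exponentially small away from $\pm b,\pm\alpha,\pm\bar\alpha$. This leads to the following model.

**Riemann–Hilbert Problem 2.** Find a $2\times2$ matrix $M(z)$ with these properties.

- Analyticity: $M$ is analytic off $\Sigma\cup I$. It is bounded, except for at most inverse fourth-root singularities at $\pm\alpha,\pm\bar\alpha$.
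- Jump conditions: $M$ has jump $i\sigma_2$ on $\Gamma\cup\overline\Gamma$, $e^{is\Delta\sigma_3}$ on $\gamma_R$, $e^{-is\Delta\sigma_3}$ on $\gamma_L$, and $2^{\sigma_3}$ on $I$.
- Normalization: $M\to\mathbb I$ as $z\to\infty$.

By Liouville's theorem a solution is unique and has determinant one. It therefore inherits the symmetries (2.1).

### 3.3 Parametrix construction

**Proposition 3.1.** RHP 2 has a solution. It is bounded uniformly in $s$ away from $\pm\alpha,\pm\bar\alpha$, and $2iM^{[1]}_{12}=\mathcal W(w,T)$.

*Proof.* Let $u(x)=A\,\mathrm{cn}(2\rho x+K\,|\,m)$. This function has period $2K/\rho$ and satisfies
$$u''+2u^3=4\rho^2(2m-1)u,\qquad u(0)=0,\qquad u'(0)=-2\rho^2\sin2\varphi.$$
With $f=z^2+\rho^2(2m-1)-u^2/2$, put
$$\mathbf A=\begin{pmatrix}-iz&u\\-u&iz\end{pmatrix},\qquad L=\begin{pmatrix}f&iuz-u'/2\\-iuz-u'/2&-f\end{pmatrix}.$$
The equation for $u$ gives $L_x=[\mathbf A,L]$. Let $\Phi(z,x)$ solve $\Phi_x=\mathbf A\Phi$ with $\Phi(z,0)=\mathbb I$. It is entire in $z$.

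Let $\beta=\big(\frac{z^2-\alpha^2}{z^2-\bar\alpha^2}\big)^{1/4}$, cut along $\Gamma\cup\overline\Gamma$, with $\beta(\infty)=1$. Then $\beta_+=i\beta_-$ on both cuts. Hence
$$\beta^{\sigma_2}=\tfrac12(\beta+\beta^{-1})\mathbb I+\tfrac12(\beta-\beta^{-1})\sigma_2$$
has jump $i\sigma_2$ there. Since $R\beta^2=z^2-\alpha^2$ and $R\beta^{-2}=z^2-\bar\alpha^2$,
$$R\,\beta^{\sigma_2}\sigma_3\beta^{-\sigma_2}=\big(z^2+\rho^2(2m-1)\big)\sigma_3+\rho^2\sin2\varphi\;\sigma_1=L|_{x=0}.$$
It follows that $\Psi=\Phi\,\beta^{\sigma_2}$ satisfies $L\Psi=R\Psi\sigma_3$ for all $x$. For large $z$ this reads
$$\Psi_{21}=\frac{L_{21}}{f+R}\Psi_{11},\qquad\Psi_{12}=-\frac{L_{12}}{f+R}\Psi_{22},$$
and both coefficients are $u/(2iz)+\mathcal O(z^{-2})$. Substituting into $\Psi_x=\mathbf A\Psi$ gives
$$\partial_x\Psi_{11}=(-iz+\mathcal O(z^{-1}))\Psi_{11},\qquad \partial_x\Psi_{22}=(iz+\mathcal O(z^{-1}))\Psi_{22}.$$
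Thus, for bounded $x$,
$$\Psi e^{izx\sigma_3}=\mathbb I+\mathcal O(z^{-1}),\qquad \big(\Psi e^{izx\sigma_3}\big)_{12}=\frac{u(x)}{2iz}+\mathcal O(z^{-2}).\tag{3.6}$$

To produce the jump on $I$, define the odd function
$$\chi(z)=-pR(z)\int_{-b}^b\frac{dz'}{R(z')(z'-z)}.$$
It satisfies $\chi_++\chi_-=0$ on $\Gamma\cup\overline\Gamma$ and $\chi_+-\chi_-=-i\ln2$ on $I$. Its logarithmic singularities at $\pm b$ have real coefficients, so $e^{\pm i\chi}$ is bounded there. At infinity $\chi=x_0z+\mathcal O(1/z)$, where the substitution $z=\rho\tan(t/2)$ gives
$$x_0=p\int_{-b}^b\frac{dz}{R}=\frac p\rho\,F\big(2\arctan\sqrt\mu\,\big|\,1-m\big).$$

Choose $x_1\in[0,2K/\rho)$ with $x_1\equiv s\xi\pmod{2K/\rho}$, so that $e^{ix_1\pi\rho/K}=e^{is\Delta}$. Set
$$M(z)=\Psi(z,x_0+x_1)\,e^{i(x_1\omega(z)+\chi(z))\sigma_3}.$$
This matrix has the required jumps and singularities, and (3.6) gives its normalization. The bound is uniform because $x_1$ stays in a bounded interval. Finally, by (3.5) and (3.6),
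$$2iM^{[1]}_{12}=u(x_0+s\xi)=A\,\mathrm{cn}(\psi-\Omega s\,|\,m)=\mathcal W.\qquad∎$$

Since $h''(b)=24R(b)/b>0$, Lemma 2.1 supplies the parametrix at $b$.

At $\alpha$ we use the Airy model of [9], conjugated by $\sigma_2$. This is a matrix $\mathcal A(\zeta)$, bounded near $0$, with determinant one. With rays oriented from left to right, its jumps are $J_L(-1)$ on $\mathbb R_+$, $J_U(-1)$ on $\arg\zeta=\pm\frac{2\pi}3$, and $i\sigma_2$ on $\mathbb R_-$. At infinity,
$$\mathcal A=\zeta^{\sigma_3/4}\mathcal N^{-1}\big(\mathbb I+\mathcal O(\zeta^{-3/2})\big)e^{\frac23\zeta^{3/2}\sigma_3},\qquad\mathcal N=2^{-1/2}(\mathbb I+i\sigma_1).$$

Write $h(\alpha)=\Delta/2$ outside $\Sigma$ and $h(\alpha)=-\Delta/2$ inside. The relation $\frac23\zeta^{3/2}=-is(h-h(\alpha))$ defines a conformal coordinate near $\alpha$ that maps $\Gamma$ into $\mathbb R_-$. Let the other contours follow the rays of $\mathcal A$, and put
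$$S^\alpha=\Big[Me^{-ish(\alpha)\sigma_3}\mathcal N\zeta^{-\sigma_3/4}\Big]\,\mathcal A(\zeta)\,e^{ish\sigma_3}.$$
Near $\alpha$, both $Me^{-ish(\alpha)\sigma_3}$ and $\zeta^{\sigma_3/4}\mathcal N^{-1}$ have the single jump $i\sigma_2$ on $\Gamma$. The bracket thus has no jump and at most an inverse square-root singularity, so it is analytic. Hence $S^\alpha$ has the jumps of $S$. As $\Delta$ is real, $S^\alpha M^{-1}=\mathbb I+\mathcal O(s^{-1})$ on the boundary of the disc.

### 3.4 Error analysis

*Proof of Theorem 1.1.* Let $w$ lie in a compact subset of $(w_-,w_+)$. The jumps of $\mathcal E$ are $\mathbb I+\mathcal O(s^{-1/2})$ on the two circles about $\pm b$, and $\mathbb I+\mathcal O(s^{-1})$ on the four circles about the branch points. On the remaining arcs they are exponentially close to $\mathbb I$, by Section 3.2 and the uniform bound on $M$. So (2.4) holds. By (2.3) and Proposition 3.1,
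$$\widehat q=s^{-1}\mathcal W+\mathcal O(s^{-3/2}).$$
For $w$ at a positive distance from $[w_-,w_+]$, the claim follows from (2.5). ∎

## 4 Transitional asymptotic behavior: $w\to\sqrt{32}$

### 4.1 Exponent analysis

Let $|w-w_+|\le\delta$ with $\delta$ small, and take $h=\theta$. Define $\eta>0$ by $w=12\eta^2-2\eta^{-2}$, and now put $b=1/(\sqrt6\,\eta)$. Then $\theta'=12(z^2-b^2)(z^2+\eta^2)/z^2$, and
$$\theta(i\eta)=i\vartheta,\qquad\vartheta=8\eta^3-4/\eta,\qquad\frac{d\vartheta}{dw}=\eta,\qquad\theta''(i\eta)=ic,\qquad c=24\eta+4\eta^{-3}.$$
At $w=w_+$ we have $\eta=2^{-1/4}$, $\vartheta=0$, $c=32\eta$, $b/\eta=1/\sqrt3$, and
$$\operatorname{Im}\theta=\operatorname{Im}z\,\Big[16(\operatorname{Re}z)^2-\big(2|z|-\sqrt2/|z|\big)^2\Big].$$
In the first quadrant, the set where this is positive is the domain
$$|z|>b,\qquad 0<\arg z<\arccos\Big|\tfrac12-\tfrac{\sqrt2}{4|z|^2}\Big|.$$
Its boundary contains $b$ and $i\eta$. So $\Sigma_3$ can pass through $i\eta$ with $\operatorname{Im}\theta>0$ except at $\pm b$ and $i\eta$. We place $\Sigma_4$ in $|z|<b$, where $\operatorname{Im}\theta<0$. Outside fixed discs about these three points, the inequalities persist for small $\delta$.

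Near $i\eta$, define $\zeta^2=-2is(\theta-i\vartheta)$ with $\zeta'(i\eta)=\sqrt{cs}$, and let $\Sigma_3$ follow the real $\zeta$-axis. There $S$ has jump $J_L(-\epsilon e^{-\zeta^2})$, where $\epsilon=e^{-2s\vartheta}$. Write $\epsilon=s^\sigma$ and assume $\sigma<N+1$. Put
$$n=\max(0,\lfloor\sigma\rfloor),\qquad\kappa=s^{\sigma-n}.$$
Then $\kappa\le s$, and $\kappa\ge1$ if $n\ge1$.

### 4.2 Parametrix modification

Let $\mathbf H_n(\zeta)$ be the Fokas–Its–Kitaev matrix [12] of degree $n$ for the weight $e^{-\zeta^2}$. It has determinant one and jump $J_U(e^{-\zeta^2})$ on $\mathbb R$. Let $k_n=2^{-n}n!\sqrt\pi$ be the squared norm of the monic Hermite polynomial. By the parity of these polynomials,
$$\mathbf H_n\zeta^{-n\sigma_3}=\begin{pmatrix}1+\mathcal O(\zeta^{-2})&-\dfrac{k_n}{2\pi i\zeta}+\mathcal O(\zeta^{-3})\\[2mm] \mathcal O(\zeta^{-1})&1+\mathcal O(\zeta^{-2})\end{pmatrix},$$
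and the lower left entry vanishes when $n=0$. The matrix $G=\epsilon^{-\sigma_3/2}\sigma_2\mathbf H_n\sigma_2\,\epsilon^{\sigma_3/2}$ has the local jump of $S$. Put
$$d=\Big(\frac{z+b}{z-b}\Big)^{ip}\Big(\frac{z+i\eta}{z-i\eta}\Big)^n,\qquad \lambda=d\,\zeta^n,\qquad\tau=\frac{\epsilon k_n}{2\pi i\,\zeta\lambda^2}.$$
Near $i\eta$ the function $\lambda$ is analytic and nonzero, with $|\lambda|\asymp s^{n/2}$. On the circle about $i\eta$ we have $|\tau|\asymp\kappa s^{-1/2}$, and
$$\lambda^{\sigma_3}G\,d^{-\sigma_3}=\begin{pmatrix}1+\mathcal O(s^{-1})&\mathcal O(\kappa^{-1}s^{-1/2})\\ \tau\,(1+\mathcal O(s^{-1}))&1+\mathcal O(s^{-1})\end{pmatrix}.$$
The upper right entry is zero when $n=0$. The bounds on $\kappa$ therefore give
$$J_L(-\tau)\,\lambda^{\sigma_3}G\,d^{-\sigma_3}=\mathbb I+\mathcal O(s^{-1/2}).\tag{4.1}$$

The function $\tau$ has a simple pole at $i\eta$. Since $\lambda(i\eta)=e^{2p\arctan(b/\eta)}(2i\eta\sqrt{cs})^n$, its residue is $-2i\eta\gamma$, where $\gamma=(-1)^ne^{-Y_n}$ and
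$$Y_n=2s\vartheta+\big(n+\tfrac12\big)\ln(4\eta^2cs)+\ln\frac{2\pi}{k_n}+4p\arctan\frac b\eta .$$
To cancel this pole, define
$$B(z)=\mathbb I+\frac{2i\eta\gamma}{1+\gamma^2}\begin{pmatrix}\dfrac{\gamma}{z-i\eta}&-\dfrac1{z+i\eta}\\[3mm]-\dfrac1{z-i\eta}&-\dfrac\gamma{z+i\eta}\end{pmatrix}.$$
This matrix has determinant one and is bounded away from $\pm i\eta$, uniformly in $\gamma\in\mathbb R$. Its second column at $i\eta$ is $(-\gamma,1)^{\mathsf T}/(1+\gamma^2)$. The residue of its first column is $-2i\eta\gamma$ times this vector. Hence $BJ_L(-\tau)$ is analytic at $i\eta$.

We take the outer parametrix $M=B\,d^{\sigma_3}$, which has the symmetries (2.1). Near $i\eta$ we take $BJ_L(-\tau)\lambda^{\sigma_3}G$, and near $b$ we use Lemma 2.1.

### 4.3 Error analysis

*Proof of Theorem 1.2.* By (4.1), Lemma 2.1 and the bound on $B$, all jumps of $\mathcal E$ are $\mathbb I+\mathcal O(s^{-1/2})$. Thus (2.3) and (2.4) give
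$$s\,\widehat q=\frac{4\eta\gamma}{1+\gamma^2}+\mathcal O(s^{-1/2})=(-1)^n\,2\eta\,\mathrm{sech}\,Y_n+\mathcal O(s^{-1/2}).\tag{4.2}$$
Put $y=s(w-w_+)$ and $y_j=2^{3/4}s^{-1}(X-X_j)$. The definition of $X_j$ is equivalent to
$$y_j=2^{3/4}y+\big(j+\tfrac12\big)\ln(2^{25/4}s)+\ln\frac{2\pi}{k_j}+\frac{\ln2}3.$$
The range of $X$ in the theorem is $2^{3/4}y\ge-N\ln s$.

If $y\ge0$, every $\mathrm{sech}\,y_j$ is $\mathcal O(s^{-1/2})$. So is $s\widehat q$: for $w\le w_++\delta$ use (4.2) with $n=0$ and $\vartheta\ge0$, and for larger $w$ use (2.5).

If $-N\ln s\le2^{3/4}y\le0$, then $w-w_+=\mathcal O(s^{-1}\ln s)$. Taylor expansion at $w_+$ gives
$$2\eta=2^{3/4}+\mathcal O(s^{-1}\ln s),\qquad Y_n=y_n+\mathcal O(s^{-1}\ln^2s),\qquad \sigma\ln s\le N\ln s+o(1).$$
Also $y_j=(j+\frac12-\sigma)\ln s+\mathcal O(1)$. Hence $\mathrm{sech}\,y_j=\mathcal O(s^{-1/2})$ for $j\ne n$, and also for $j=N$. Since $n\le N$, formula (4.2) agrees with the sum in the theorem up to $\mathcal O(s^{-1/2})$. ∎

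## 5 Asymptotic behavior on the whole line

The estimates of Section 3 are not uniform as $w\to w_\pm$. We control these zones by exact inequalities for the differential equation that $H$ satisfies in $z$. Put
$$\mathcal C(z)=\frac{iz^2}{12s}\,(\partial_zH)H^{-1},\qquad P(z;w,T)=\tfrac12\operatorname{tr}\mathcal C(z)^2.$$
The jump of $H$ is constant, and $(\partial_zH)H^{-1}$ has only a double pole at $0$. So $\mathcal C$ is a traceless polynomial. Expansion at infinity gives
$$\mathcal C_{11}=z^4+\cdots,\qquad\mathcal C_{12}=is\widehat q\,z^3+\cdots.$$
By (2.1), $H$ is unitary for real $z$, so $\mathcal C$ is Hermitian there. Thus $P$ is monic of degree eight, and $P=\mathcal C_{11}^2+|\mathcal C_{12}|^2$ on $\mathbb R$.

**Lemma 5.1.** The following hold for every $T>0$.

(a) For real $z$, $\big|\sqrt{P(z;w,T)}-\sqrt{P(z;w',T)}\big|\le z^2|w-w'|/12$.

(b) $s|\widehat q|\le\sum\operatorname{Im}z_j$, where the sum runs over the zeros of $P$ in the upper half-plane, with multiplicity.

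*Proof.* (a) By (2.2), $\partial_w\mathcal C$ equals $z^2\sigma_3/12$ plus a commutator with $\mathcal C$. Hence $\partial_wP=z^2\mathcal C_{11}/6$, and $|\partial_wP|\le z^2\sqrt P/6$. Integrate this inequality for $\sqrt{P+\varepsilon}$ and let $\varepsilon\to0$.

(b) Write $P=|\Pi|^2$ on $\mathbb R$, where $\Pi=z^4+\Pi_3z^3+\cdots$ has its zeros in the closed lower half-plane. Then $\operatorname{Im}\Pi_3=\sum\operatorname{Im}z_j$. Let $C_*=s\widehat q\,z^3+\cdots$ be the real polynomial equal to $\operatorname{Im}\mathcal C_{12}$ on $\mathbb R$.

The rational functions $(\mathcal C_{11}\pm iC_*)/\Pi$ have modulus at most one on $\mathbb R$, have no poles above it, and tend to $1$ at infinity. So their modulus is at most one in the upper half-plane. At $z=iy$ their real parts are
$$1+\frac{\pm s\widehat q-\operatorname{Im}\Pi_3}{y}+\mathcal O(y^{-2}).$$
Letting $y\to\infty$ gives $\pm s\widehat q\le\operatorname{Im}\Pi_3$. ∎

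**Proposition 5.1.** Extend $A$ continuously to $[w_-,w_+]$. If $T_n\to\infty$ and $w_n\to w_*\in[w_-,w_+]$, then
$$\limsup_{n\to\infty}\,T_n^{1/4}\,\big|\widehat q(w_nT_n^{1/2},T_n)\big|\le A(w_*).$$

*Proof.* Fix $w\in(w_-,w_+)$. For large $|z|$ we have $H=Se^{-ish\sigma_3}$. By (2.4) and Proposition 3.1, $S$ and $S^{-1}$ are analytic there and bounded uniformly in $s$. On a large circle, Cauchy's estimate then gives
$$\mathcal C=\frac{z^2h'}{12}\,S\sigma_3S^{-1}+\mathcal O(s^{-1}).$$
Hence $P(\cdot\,;w,T)\to P_w:=(z^2-b^2)^2R^2$ as $T\to\infty$, with $b$ and $R$ as in Section 3.

The polynomial $P_w$ extends continuously to $[w_-,w_+]$. Apply Lemma 5.1(a) to $w_n$ and an interior point $w$, let $n\to\infty$, and then let $w\to w_*$. This shows that $P(z;w_n,T_n)\to P_{w_*}(z)$ for each real $z$. The coefficients therefore converge, and so do the zeros. For $P_{w_*}$ the sum in Lemma 5.1(b) equals $2\operatorname{Im}\alpha=A(w_*)$. ∎

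*Proof of Theorem 1.3.* (i) Take any sequence $(w_n,T_n)$ with $T_n\to\infty$. Along a subsequence, either $w_n$ converges to a point of $[w_-,w_+]$, or it stays at a positive distance from that interval. Proposition 5.1 with Lemma 3.1 in the first case, and (2.5) in the second, give $\limsup T^{1/4}\sup_X|\widehat q|\le2^{3/4}$. Theorem 1.2 at $X=X_0(T)$ gives the matching lower bound.

(ii) By Theorem 1.1, the difference tends to zero for every $w\ne w_\pm$. By (i) and (2.5), it is bounded by a constant times $(1+|w|)^{-3/4}$ for large $T$. Dominated convergence gives the $L^\nu$ statement, and $\nu=2$ gives the displayed integral. For uniformity on $w\le w_+-\delta$, Theorem 1.1 leaves only sequences $w_n\to w_-$ to consider. Along these, both terms tend to zero, by Proposition 5.1 and $A(w_-)=0$.

(iii) For fixed $T$, Proposition 2.1 gives $D^{[1]}_{11}\to0$ as $X\to+\infty$. By (2.2), (2.3) and (2.4),
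$$\int_X^\infty\widehat q^{\,2}\,dX'=-2iD^{[1]}_{11}=-2g_1+\mathcal O(s^{-1}).$$
Now use (3.4). ∎

## 6 Conclusions and discussions

We have determined the large-time behavior of the near-field limit of the multi-rational solitons of the c-mKdV equation. Asymptotically, all of its mass lies in a self-similar modulated cn wave on $-\sqrt{96T}<X<\sqrt{32T}$. The modulus of this wave runs from $0$, at the Painlevé-II layer of [14], to $1$, at a front of alternating solitons. The leading solitons attain the sharp decay rate $2^{3/4}T^{-1/4}$. Negative times follow from $\widehat q(-X,-T)=\widehat q(X,T)$.

Two limitations remain. In the thin layer $T^{1/4}\ln T\ll\sqrt{32T}-X\ll T^{1/2}$ we prove the amplitude bound and the $L^\nu$ approximation, but no pointwise formula. Also, the order of the rational soliton is sent to infinity before $T$, and we do not treat the joint limit.
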